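\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Matching Bounds for Multi-Stage Integer Programs\\ with Arbitrary Stage Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The constraint matrix of a multi-stage integer program splits recursively into independent blocks once a few columns are removed. The best known algorithm and the best known lower bound for these programs are both triple-exponential in the number of stages, but their top exponents differ. We improve both until they meet. For an explicit function $Q$ of the stage sizes and the largest coefficient $\Delta$, the optimal parameter dependence under the Exponential Time Hypothesis is $2^{Q^{\Theta(1)}}$. For primal tree-depth $d$, this is $2^{(2\Delta)^{\Theta(2^d)}}$. For two stages with $s$ columns per block, the lower bound is $2^{(s\Delta)^{\Omega(s)}}$, even if $\Delta=1$. We also determine, unconditionally and for all fixed stage sizes, the logarithm of the largest Graver basis norm up to a constant factor.
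\end{abstract}

\section{Introduction}

We consider \emph{integer programs} (IPs) $\min\{c^\intercal x : Ax=b,\ l\le x\le u,\ x\in\Z^n\}$. Throughout, $|I|$ is the encoding length of the instance, the integer $\Delta\ge1$ bounds the absolute values of the entries of $A$, and logarithms are binary. Our subject is the following block structure, which models decisions taken in several rounds under uncertainty.

\begin{definition}[Multi-stage matrix]
A matrix is \emph{multi-stage} with $\tau$ stages and stage sizes $\sigma=(\sigma_1,\dots,\sigma_\tau)$ if its columns can be distributed over the nodes of a rooted tree as follows. The root has depth $1$, no node has depth above $\tau$, a node of depth $i$ receives at most $\sigma_i$ columns, and the support of each row lies on one root-leaf path.
\end{definition}

Up to permutations and padding with zero columns, this is the recursive definition of~\cite{HKKLL}. We take the tree to be part of the input. For an IP we assume $\tau\ge2$ and $\sigma\in\Z_{\ge1}^\tau$, and we write $d=\sum_i\sigma_i$ and $S=\prod_i(\sigma_i+1)$.

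The study of these IPs through their Graver bases goes back to Aschenbrenner and Hemmecke~\cite{AH}. Later algorithms had a parameter dependence given by a tower of exponentials whose height grows with $\tau$~\cite{CEPVW,EHKKLO,Klein}. Klein and Reuter~\cite{KR} reduced it to $2^{(d\Delta)^{O(d^{3\tau+1})}}$, the best general bound we are aware of. More is known for $\sigma=(r,s)$. Following~\cite{CKLPP,ER}, Ligthart~\cite{Lig} achieved the dependence $2^{O((\sqrt t\Delta)^t r+r^2\log r)}$ for blocks with $t$ rows.

On the negative side, Jansen, Klein and Lassota~\cite{JKL} showed that two stages require time $2^{2^{\Omega(s+t)}}$ under the Exponential Time Hypothesis (ETH). Hunkenschr\"oder, Klein, Kouteck\'y, Lassota and Levin~\cite[Theorem~1]{HKKLL} extended this to more stages. They exclude time $2^{2^{S^{o(1)}}}|I|^{O(1)}$, using instances with $\Delta=2$ and $\sigma=(1,2s,\dots,2s)$. These results leave open the power of $S$, the role of $\Delta$, and the cost of each individual stage. For bounded stage sizes and entries, the triple logarithm of the optimal parameter dependence is only known to lie between $\Omega(\tau)$ and $O(\tau\log\tau)$.

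We answer these questions with the following quantities.

\begin{definition}[The parameters $Q$ and $K$]
For fixed $\Delta$, define $D$ on tuples by $D()=\Delta$ and $D(s,\rho)=\bigl((s+1)D(\rho)\bigr)^{s+1}$. With $T_j=\prod_{i=2}^j(\sigma_i+1)$, let
\[
Q=\sigma_1\, D(\sigma_2,\dots,\sigma_\tau)=\sigma_1\,\Delta^{T_\tau}\prod_{j=2}^\tau(\sigma_j+1)^{T_j},
\qquad
K=\sigma_2\prod_{i=3}^\tau(\sigma_i+1).
\]
\end{definition}

We have $K=1$ only for $\sigma=(r,1)$. In that case, each second-stage variable that occurs in a row is an affine function of the first stage. Lenstra's algorithm~\cite{Lenstra} then needs time $f(r)|I|^{O(1)}$ whatever $\Delta$ is. Our running time lower bounds therefore assume $K\ge2$. We prove the following.

\begin{enumerate}
\item (\textbf{Theorem~\ref{thm:main}} and \textbf{Corollary~\ref{cor:uniform}}) Under the ETH, multi-stage IPs require time $2^{Q^{\Omega(1)}}$. For $\sigma=(1,s,\dots,s)$, this replaces the excluded time $2^{2^{S^{o(1)}}}$ of~\cite{HKKLL} by $2^{((s+1)\Delta)^{o(S)}}$, for every $\Delta\ge1$. Already for two stages, it is stronger than~\cite{JKL}.
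\item (\textbf{Theorem~\ref{thm:algo}}) Every multi-stage IP can be solved in time $2^{O(Q^3)}|I|^{O(1)}$. As $Q\le(d\Delta)^{O(d^{\tau-1})}$, this improves the parameter dependence of~\cite{KR}. It also shows that Theorem~\ref{thm:main} is optimal up to the power of $Q$.
\item (\textbf{Theorems~\ref{thm:fixed}} and \textbf{\ref{thm:algo}}) For every fixed $\sigma$, the optimal dependence on $\Delta$ under the ETH lies between $2^{\Omega(\Delta^{(K-1)/2})}$ and $2^{O(\Delta^K)}$.
\item (\textbf{Theorems~\ref{thm:graverup}} and \textbf{\ref{thm:graverlow}}) For every fixed $\sigma$, the largest possible $\ell_\infty$-norm of a Graver basis element is $2^{\Theta(\Delta^K)}$. The lower bound in~\cite{HKKLL} is $\Delta^{S-2}$.
\item (\textbf{Corollary~\ref{cor:td}}) For primal tree-depth $d$, the optimal parameter dependence under the ETH is $2^{(2\Delta)^{\Theta(2^d)}}$.
\end{enumerate}

Both directions come from one observation. Eliminating $s$ variables from $s+1$ equations turns coefficients of size $B$ into coefficients of size at most $((s+1)B)^{s+1}$. In Section~\ref{sec:coeff}, we run this elimination backwards and use the stages to simulate one large coefficient. The difficulty is that losing a constant factor per stage would ruin the bound. Section~\ref{sec:lower} turns the simulation into hardness. In Sections~\ref{sec:graver} and~\ref{sec:algo}, we run the elimination forwards to bound the Graver basis and obtain the algorithm. Section~\ref{sec:td} treats tree-depth.

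Several ingredients come from earlier work. Encoding a coefficient by a chain of digits is used in~\cite{EHKKLO,JKL,Klein,KPW}, and the layout of a chain in stages is Lemma~1 of~\cite{HKKLL}. Our lower bound on the Graver basis extends Klein's two-stage construction~\cite{Klein}. That $\pm1$-matrices can generate numbers of size $k^{\Omega(k)}$ is known, see Alon and V\~u~\cite{AV}. We need to generate \emph{every} such number, at almost no cost to the other stages. Our upper bound keeps the scaling by least common multiples from~\cite{Klein,KR}, but replaces their multiset arguments by a linear version of cylindrical decomposition~\cite{Collins}. For two stages, it was already known that the first stage contributes only single-exponentially to the running time~\cite{CKLPP,ER,Lig}.

\section{About Equations with Large Coefficients}\label{sec:coeff}

This section expresses an equation with one large coefficient by a multi-stage system with small ones. We begin with a direct construction, which is best suited to fixed $\sigma$.

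\begin{lemma}\label{lem:chain}
Let $\Delta\ge2$ and let $x$ be a first-stage variable. In each case below, there is a homogeneous system with coefficients bounded by $\Delta$, in $x$ and new variables $y=w_0,w_1,\dots,w_{K-1}$ that form a tree with stage sizes $(\sigma_2,\dots,\sigma_\tau)$.
\begin{itemize}
\item[i)] For $1\le m\le\Delta^K$, the system states that $x=my$ and that each $w_j$ is a certain integer multiple of $y$.
\item[ii)] For $K\ge2$ and $1\le m\le\Delta^{K-1}$, the system states that $w_{K-1}=x+my$ and that each other $w_j$ is a certain integer multiple of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=K$ in i) and $n=K-1$ in ii). Write $\Delta^n-m=\sum_{j=1}^nc_j\Delta^{n-j}$ with digits $0\le c_j<\Delta$. The equations
\[
w_j=\Delta w_{j-1}-c_jy\qquad(j=1,\dots,n)
\]
give $w_n=my$. Their coefficients are bounded by $\Delta$, also for $j=1$, where $y$ has coefficient $\Delta-c_1$. For i), let $w_K$ stand for $x$. For ii), add $x$ to the right-hand side of the last equation.

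Apart from $x$ and $y$, each equation involves at most two variables, and these are consecutive. We lay them out as in~\cite[Lemma~1]{HKKLL}. Let $S_i=\prod_{k=i}^\tau(\sigma_k+1)$ and $S_{\tau+1}=1$, so that $K=\sigma_2S_3$. The node of stage $2$ receives $w_0,w_{S_3},\dots,w_{(\sigma_2-1)S_3}$. This leaves runs of $S_3-1$ consecutive variables, and no equation meets two runs. From a run of $S_i-1$ variables, every $S_{i+1}$-th one goes into a common node of stage $i$. These are $\sigma_i$ variables, and they leave runs of length $S_{i+1}-1$, on which we recurse.\qed
\end{proof}

Lemma~\ref{lem:chain} does not cover $\Delta=1$, and it misses the factors $(\sigma_j+1)^{T_j}$ of $Q$. To gain them, we need a notion that can be applied recursively. A \emph{signed sum} is a linear form, possibly zero, with coefficients in $\{-1,0,1\}$.

\begin{definition}[Realizing a multiplier]
Fix $\Delta\ge1$. A tuple $\rho$ of non-negative integers \emph{realizes} the integer $B\ge1$ if the following holds. Let signed sums $\alpha,\omega$ and a variable $y$ have pairwise disjoint supports, and let $c\in\{0,\dots,B\}$. Then there is a system of at most $\prod_i(\rho_i+1)$ homogeneous equations in these and some new variables, with integer coefficients bounded by $\Delta$, such that
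\begin{itemize}
\item[a)] the columns of the new variables form a multi-stage matrix with stage sizes $\rho$ (there are none if $\rho$ is empty), and
\item[b)] integer values of the given variables extend to an integer solution if and only if $\omega=B\alpha+cy$.
\end{itemize}
We call the system a \emph{gadget} for this equation.
\end{definition}

Increasing an entry of $\rho$ preserves what $\rho$ realizes, and $(0,\rho)$ realizes whatever $\rho$ does. All gadgets below are explicit and can be written down in polynomial time.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{itemize}
\item[i)] The empty tuple realizes $\Delta$, and the tuple $(1)$ realizes $2$.
\item[ii)] If $(s_1,\rho)$ realizes $B_1$ and $(s_2,\rho)$ realizes $B_2$, then $(s_1+s_2+1,\rho)$ realizes $B_1B_2$. In particular, if $\rho$ realizes $B$, then $(s,\rho)$ realizes $B^{s+1}$.
\item[iii)] If $\rho$ realizes $B$ and $k=2^h$ with $h\ge1$, then $(2k+h+1,\rho)$ realizes $(kB^2)^k$.
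\end{itemize}
\end{lemma}

\paragraph*{Proof idea.}
Only iii) is not immediate. A symmetric Hadamard matrix $H$ satisfies $H^2=kI$, so applying it twice multiplies $k$ variables by $k$ simultaneously. We shift the indices by one between input and output. The $k$ parallel multiplications then become $k$ consecutive steps of Horner's scheme. Each application of $H$ also gains a factor $B$ from the lower stages, so only $h+1$ variables are unproductive.

\begin{proof}
i) The empty tuple uses the equation $\omega=\Delta\alpha+cy$ itself. The tuple $(1)$ uses $w=\alpha+c_1y$ and $\omega=\alpha+w+c_2y$, where $c_1,c_2\in\{0,1\}$ sum to $c$.

ii) Write $c=B_2c_1+c_2$ with $0\le c_1\le B_1$ and $0\le c_2<B_2$. Take a new variable $w$ and gadgets for $w=B_1\alpha+c_1y$ and $\omega=B_2w+c_2y$. Merge their roots into one node and add $w$ to it. The second statement follows by induction from $(0,\rho)$.

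iii) Let $H\in\{-1,1\}^{k\times k}$ be Sylvester's Hadamard matrix, so $H^2=kI$, and put $W=kB^2$. Given $0\le c\le W^k$, write $c=\sum_{i=1}^ke_iW^{k-i}$ with integers $0\le e_i\le W$. Define integer vectors, with coordinatewise rounding, by
\[
e'=\lfloor e/B\rfloor,\quad b=e-Be',\quad
f=\lfloor He'/k\rfloor,\quad \delta=e'-Hf,\quad
\gamma=\lfloor f/B\rfloor,\quad a=f-B\gamma .
\]
The entries of $a$ and $b$ lie in $[0,B)$. From $0\le e'_i\le kB$ we get $|f_i|\le kB$, and hence $|\gamma_i|\le k$. Since $\delta=H(He'/k-f)$, we also have $|\delta_i|\le k$.

The root receives the $2k+h+1$ variables $y_0,\dots,y_h$, $z_1,\dots,z_k$ and $w_1,\dots,w_k$. We impose directly
\[
z_1=\alpha,\qquad y_t=y+y_0+\dots+y_{t-1}\quad(t=0,\dots,h).
\]
Thus $y_t=2^ty$. For each integer $j$ with $|j|\le k$, some signed sum $\langle j\rangle$ of $y_0,\dots,y_h$ therefore has the value $jy$. Let $z=(z_1,\dots,z_k)$, and let $z_{k+1}$ stand for $\omega$. For $i=1,\dots,k$, we impose
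\begin{align*}
w_i&=B\bigl((Hz)_i+\langle\gamma_i\rangle\bigr)+a_iy,\\
z_{i+1}&=B\bigl((Hw)_i+\langle\delta_i\rangle\bigr)+b_iy .
\end{align*}
In each of these $2k$ equations, the left-hand side, the bracket and $y$ are signed sums with disjoint supports. So each has a gadget with stage sizes $\rho$, which we attach below the root. In total, there are at most $h+2+2k\prod_i(\rho_i+1)$ equations, which is within the allowed number.

The first group says $w=BHz+fy$. Substituting this into the second group gives
\[
z_{i+1}=B\bigl(kBz_i+(Hf+\delta)_i\,y\bigr)+b_iy=Wz_i+(Be'_i+b_i)y=Wz_i+e_iy .
\]
Hence integer values of $\alpha$ and $y$ determine integer values of all root variables, and the only remaining condition is $\omega=W^k\alpha+cy$.\qed
\end{proof}

Rule iii) wastes $h+1$ variables, and using it in every stage would be too expensive. We apply it only to stages that are wide compared with the multiplier built so far.

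\begin{lemma}\label{lem:realize}
Every tuple $\rho$ of positive integers realizes some $B$ with $D(\rho)\le B^{200}$.
\end{lemma}

\begin{proof}
The empty tuple realizes $\Delta=D()$. We build longer tuples by prepending entries. Suppose that $\rho$ realizes $B$, let $b=\log B$, and prepend $s\ge1$. We choose a number $B'$ realized by $(s,\rho)$ and write $b'=\log B'$. Call the step \emph{wide} if $s\ge32$ and $b\le(s+1)/32$, and \emph{narrow} otherwise.

In a narrow step, we take $b'=(s+1)b$ by Lemma~\ref{lem:rules}\,ii). If $b\ge1$, then narrowness gives $s+1\le32b$.

In a wide step, choose $k=2^h$ with $s/8<k\le s/4$. Then $h\ge3$, $s+1\le8k$, $h+2\le\log(s+1)\le2h$, and $2k+h+1\le s-1$. By Lemma~\ref{lem:rules}, the tuple $(2k+h+1,\rho)$ realizes $k^kB^{2k}$, and $(s-2k-h-2,\rho)$ realizes $B^{s-2k-h-1}$. So $(s,\rho)$ realizes $B'=k^kB^{s-h-1}$, and
\begin{align*}
b'=(s+1)b+kh-(h+2)b
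&\ge(s+1)b+\bigl(\tfrac1{16}-\tfrac1{32}\bigr)(s+1)\log(s+1)\\
&=(s+1)\bigl(b+\tfrac1{32}\log(s+1)\bigr).
\end{align*}

Assume that $\log D(\rho)\le Cb$ with $C\ge32$. Then $\log D(s,\rho)\le(s+1)(Cb+\log(s+1))$. This is at most $Cb'$ after a wide step. After a narrow step with $b\ge1$, it is at most $(C+\log(32b)/b)\,b'$.

We can start the process with $b\ge1$ and $C=160$. For $\Delta\ge2$, start from the empty tuple. For $\Delta=1$, start from the last entry $s$. If $s\ge32$, a wide step from the empty tuple gives $b'\ge1$ and $\log D(s)\le32b'$. If $s<32$, then $(s)$ realizes $2$ and $\log D(s)\le32\cdot5$.

Every further step at least doubles $b$, and $\log(32b)/b$ decreases for $b\ge1$. Hence $C$ grows by at most $\sum_{t\ge0}(5+t)2^{-t}=12$ in total.\qed
\end{proof}

\section{Lower Bounds for Multi-Stage Integer Programming}\label{sec:lower}

For a single pair $(\sigma,\Delta)$, the problem is solvable in polynomial time, so a lower bound has to refer to an infinite class of pairs. We call a class \emph{$\beta$-dense} if, for all sufficiently large $n$, a member with $n\le Q\le n^\beta$ can be found in time $n^{O(1)}$. Here $\beta\ge1$ is a constant. The condition excludes classes that skip most scales, about which the ETH says nothing.

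\begin{theorem}[A lower bound for all stage sizes]\label{thm:main}
There is an absolute constant $\varepsilon>0$ with the following property. Let $\mathcal P$ be a $\beta$-dense class of pairs $(\sigma,\Delta)$ with $K\ge2$. Unless the ETH fails, no algorithm decides the feasibility of all multi-stage IPs with parameters in $\mathcal P$ in time $2^{Q^{\varepsilon/\beta}}|I|^{O(1)}$.
\end{theorem}

Let $\sigma=(1,s,\dots,s)$. Then $S=2T_\tau$ and $\sum_jT_j\le2T_\tau$, so
\[
((s+1)\Delta)^{S/2}\le Q\le((s+1)\Delta)^{S}.
\]
Fix $\Delta$ and one of $s,\tau$. Incrementing the other multiplies $\log Q$ by a bounded factor, so the resulting class is dense. This gives the following strengthening of~\cite[Theorem~1]{HKKLL}.

\begin{corollary}\label{cor:uniform}
Fix $\Delta\ge1$ and either $\tau\ge2$ or $s\ge1$. Unless the ETH fails, multi-stage IPs with $\tau$ stages and stage sizes $(1,s,\dots,s)$ cannot be solved in time $2^{((s+1)\Delta)^{o(S)}}|I|^{O(1)}$.
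\end{corollary}

In particular, two-stage IPs with one global variable and entries in $\{-1,0,1\}$ cannot be solved in time $2^{2^{o(s\log s)}}|I|^{O(1)}$. The blocks of our instances have at most $s$ rows. So the second exponent of Ligthart's algorithm~\cite{Lig} is optimal up to a constant factor.

For fixed stage sizes, we obtain an explicit exponent.

\begin{theorem}[A lower bound for fixed stage sizes]\label{thm:fixed}
Fix $\sigma$ with $K\ge2$. Unless the ETH fails, there is an $\varepsilon>0$ such that no algorithm decides the feasibility of all multi-stage IPs with stage sizes $\sigma$ in time $2^{\varepsilon\Delta^{(K-1)/2}}|I|^{O(1)}$.
\end{theorem}

\paragraph*{Proof idea (of Theorems~\ref{thm:main} and~\ref{thm:fixed}).}
A single first-stage variable $x$ stores a coloring of a graph in its residues modulo small primes. Each block forbids one residue class of $x$. This takes one equation with one large coefficient, which Section~\ref{sec:coeff} supplies.

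\medskip
We use that, under the ETH, there is a $\delta>0$ such that \textsc{3-Coloring} on $N$ vertices has no $O(2^{\delta N})$-time algorithm~\cite{IPZ}. In \textsc{Simultaneous Incongruences}, we are given pairs $(a_j,m_j)$ and ask for an integer $x$ with $x\not\equiv a_j\pmod{m_j}$ for all $j$. The next lemma combines the NP-hardness proof of Stockmeyer and Meyer~\cite{SM} with the standard grouping of vertices, as used in~\cite{LMS}.

\begin{lemma}\label{lem:incong}
There is a constant $c_0\ge1$ such that \textsc{3-Coloring} on $N\ge2$ vertices reduces in polynomial time to \textsc{Simultaneous Incongruences} with all moduli at most $c_0N^2$.
\end{lemma}

\begin{proof}
Let $t=\lceil\log_3N\rceil$, and split the vertices into $\lceil N/t\rceil$ groups of size at most $t$. Each group has fewer than $3N$ colorings. By Chebyshev's estimates, there is a constant $c$ such that $[3N,cN]$ contains at least $\lceil N/t\rceil$ primes. Give each group $i$ its own prime $p_i$ from this interval.

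Represent the proper colorings of group $i$ by distinct residues modulo $p_i$, and forbid all other residues. Next, consider two groups $i\ne j$ and colorings of them that make some edge between the groups monochromatic. By the Chinese Remainder Theorem, this pair of colorings corresponds to one residue modulo $p_ip_j$, which we forbid. By the same theorem, some integer avoids all forbidden classes if and only if the graph is $3$-colorable. All moduli are at most $c^2N^2$.\qed
\end{proof}

An integer $x$ satisfies $x\not\equiv a\pmod m$ if and only if there are integers $y,z$ with
\begin{equation}\label{eq:incong}
z=x+my,\qquad a+1\le z\le a+m-1 .
\end{equation}
Below, some variables are left unbounded. They can be given finite bounds, because a feasible IP has a solution of polynomial encoding length~\cite[Chapter~17]{Schrijver}.

\begin{proof}[of Theorem~\ref{thm:fixed}]
Given a graph on $N$ vertices, apply Lemma~\ref{lem:incong}. Let $\Delta\ge2$ be minimal with $\Delta^{K-1}\ge c_0N^2$, so that $\Delta^{K-1}\le2^{K-1}c_0N^2$. Put $x$ into the first stage. Express each incongruence by its own copy of~\eqref{eq:incong}, using Lemma~\ref{lem:chain}\,ii) with $z=w_{K-1}$. The resulting IP has stage sizes $\sigma$ and polynomial size, and it is feasible if and only if the graph is $3$-colorable. Since $\Delta^{(K-1)/2}=O(N)$, a sufficiently small $\varepsilon$ would contradict the ETH.\qed
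\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We first make room for $y$ and $z$. For a non-empty tuple $\rho$ of positive integers, obtain $\rho^-$ by decreasing the first entry by one, and deleting it if it becomes zero. A tree with stage sizes $\rho^-$, together with one more variable that may occur in every equation, fits into stage sizes $\rho$. Moreover,
\begin{equation}\label{eq:slot}
\log D(\rho)\le4\log D(\rho^-)+2 .
\end{equation}
Indeed, let $s$ be the first entry. If $s=1$, then $D(\rho)=(2D(\rho^-))^2$. If $s\ge2$, use $s+1\le2s$ and $\log(s+1)\le2\log s$.

Let $D_1=D(\sigma_2,\dots,\sigma_\tau)$. As $K\ge2$, we can apply the operation twice to $(\sigma_2,\dots,\sigma_\tau)$. Call the result $\rho$. By~\eqref{eq:slot}, we have $\log D_1\le16\log D(\rho)+10$. So by Lemma~\ref{lem:realize}, $\rho$ realizes some $B\ge\frac12D_1^{1/3200}$. For each $m\le B$, take a gadget with $\alpha=0$, $\omega=z-x$ and $c=m$. Together with $y$ and $z$, it expresses~\eqref{eq:incong} within stage sizes $(\sigma_2,\dots,\sigma_\tau)$.

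Fix a constant $\gamma\in\Z$ with $N^\gamma\ge3N(2c_0N^2)^{3200}$ for all $N\ge2$. Given a graph on $N$ vertices, with $N$ large, find $(\sigma,\Delta)\in\mathcal P$ with $N^\gamma\le Q\le N^{\beta\gamma}$. There are two cases.

If $\sigma_1<3N$, then $D_1=Q/\sigma_1\ge(2c_0N^2)^{3200}$, and hence $B\ge c_0N^2$. We apply Lemma~\ref{lem:incong}, put $x$ into the first stage, and attach one block per incongruence.

If $\sigma_1\ge3N$, the first stage holds a binary variable $x_{v,i}$ for each vertex $v$ and color $i$, subject to $\sum_ix_{v,i}=1$. For each edge $vw$ and color $i$, we add the equation $x_{v,i}+x_{w,i}=z$, where $z$ is a new binary variable in its own second-stage node.

In both cases, we obtain in time $N^{O(1)}$ an IP with parameters $(\sigma,\Delta)$ that is feasible if and only if the graph is $3$-colorable. For $\varepsilon=1/(2\gamma)$, the supposed algorithm would decide this in time $2^{\sqrt N}N^{O(1)}$, contradicting the ETH.\qed
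\end{proof}

\section{Upper and Lower Bounds on the Graver Basis}\label{sec:graver}

\begin{definition}
Write $g\sqsubseteq x$ if $g_jx_j\ge0$ and $|g_j|\le|x_j|$ for all $j$. The \emph{Graver basis} of $A$ consists of the $\sqsubseteq$-minimal non-zero vectors of $\ker(A)\cap\Z^n$. Their largest $\ell_\infty$-norm is denoted by $g_\infty(A)$.
\end{definition}

For $i=1,\dots,\tau$, let
\[
D_i=D(\sigma_{i+1},\dots,\sigma_\tau),\qquad E_i=(\sigma_iD_i)^{\sigma_i}.
\]
Thus $D_\tau=\Delta$, $Q=\sigma_1D_1$ and $E_2\le D_1$. For fixed $\sigma$, we have $E_2=O(\Delta^K)$.

\begin{theorem}[An upper bound on the Graver basis]\label{thm:graverup}
There is an explicit number $G=G(\sigma,\Delta)$ with $\log G=O(E_2+\sigma_1\log Q)$ such that the following holds for every multi-stage matrix $A$ with parameters $(\sigma,\Delta)$. For each real vector $x\in\ker(A)$ with $\|x\|_\infty>G$, there is a non-zero $g\in\ker(A)\cap\Z^n$ with $2g\sqsubseteq x$. In particular, $g_\infty(A)\le G$.
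\end{theorem}

\paragraph*{Proof idea.}
We construct $g$ from the top of the tree downwards. To avoid getting stuck, we require more than $g\sqsubseteq x$: at depth $i$, the vector $g$ must be conformal to $x$ with respect to \emph{every} integer linear form with coefficients up to $D_i$. Such a partial vector extends to each child by a linear map with a small denominator. Denominators accumulate only in a common scaling factor. They never enter the bounds $D_i$, which is why no tower arises.

\medskip
For $x\in\R^q$ and an integer $D\ge1$, define the polyhedral cone
\[
C_D(x)=\{z\in\R^q:\ f^\intercal z\ge0\text{ for all }f\in\Z^q\text{ with }\|f\|_\infty\le D\text{ and }f^\intercal x\ge0\}.
\]
It contains $x$ and lies in an orthant. Write $g\preceq_Dx$ if both $g$ and $x-g$ belong to $C_D(x)$. Taking $f$ to be plus or minus a unit vector shows that $g\preceq_Dx$ implies $g\sqsubseteq x$. Taking both $f$ and $-f$ shows that it implies $f^\intercal g=0$ whenever $f\in\Z^q$, $\|f\|_\infty\le D$ and $f^\intercal x=0$.

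\begin{lemma}\label{lem:extend}
Let $x=(x',x'')\in\R^q\times\R^s$ with $q\ge0$ and $s\ge1$. Put $E=(sD)^s$, $\Lambda=\lcm(1,\dots,E)$ and $D'=((s+1)D)^{s+1}$.
\begin{itemize}
\item[i)] For every $Z>0$, either $\|x''\|_\infty\le qE\|x'\|_\infty+sEZ$, or there is a non-zero $r\in\Z^s$ with $(0,Zr)\preceq_Dx$.
\item[ii)] There is a matrix $L$ such that $\Lambda L$ is integral and, for all $g'\in\R^q$,
\[
(s+1)g'\preceq_{D'}x'\quad\Longrightarrow\quad(g',Lg')\preceq_Dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=C_D(x)$. The polyhedron $P=\{z'':(x',z'')\in C\}$ contains $x''$. It is pointed because it lies in an orthant, and its recession cone is $\{z'':(0,z'')\in C\}$.

A vertex of $P$ is determined by $s$ defining forms of $C$. These are the rows of a matrix $(F\mid J)$ with $J\in\Z^{s\times s}$ non-singular, and the vertex is $Lx'$ for $L=-J^{-1}F$. All minors of $(F\mid J)$ are at most $E$ in absolute value. By Cramer's rule, $\Lambda L$ is integral and the entries of $L$ are bounded by $E$. Likewise, each extreme ray of the recession cone has an integral generator with entries bounded by $E$. By Carath\'eodory's theorem,
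\begin{equation}\label{eq:cara}
x=\sum_{j=0}^s\lambda_j\,(x',L_jx')+\sum_{j=1}^{s'}\mu_j\,(0,r_j),
\qquad \lambda,\mu\ge0,\quad\sum_j\lambda_j=1,\quad s'\le s,
\end{equation}
with vertices $L_jx'$, not necessarily distinct, and generators $r_j$ as above. Every summand lies in $C$.

i) If some $\mu_j\ge Z$, then $(0,Zr_j)$ and $x-(0,Zr_j)$ both lie in $C$. Otherwise, the triangle inequality applied to~\eqref{eq:cara} gives the norm bound.

ii) Put $\theta=1/(s+1)$. Choose $j$ with $\lambda_j\ge\theta$, and let $L=L_j=-J^{-1}F$. By~\eqref{eq:cara},
\begin{equation}\label{eq:rest}
x-\theta\,(x',Lx')\in C .
\end{equation}
We claim that $(z',Lz')\in C$ for all $z'\in C_{D'}(x')$. Let $f=(f',f'')$ be a defining form of $C$, and define $\hat f$ by
\[
\hat f^\intercal z'=|\det J|\cdot\bigl(f'^\intercal z'+f''^\intercal Lz'\bigr).
\]
Let $F_k$ be the $k$-th column of $F$. The Schur complement formula gives
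\[
\hat f_k=\pm\det\begin{pmatrix}J&F_k\\ f''^\intercal&f'_k\end{pmatrix}.
\]
So $\hat f$ is integral and $\|\hat f\|_\infty\le(s+1)!\,D^{s+1}\le D'$. Since $(x',Lx')\in C$, we have $\hat f^\intercal x'\ge0$. Hence $\hat f$ is a defining form of $C_{D'}(x')$, and $\hat f^\intercal z'\ge0$. This proves the claim.

If $(s+1)g'\preceq_{D'}x'$, then $g'$ and $\theta x'-g'$ lie in $C_{D'}(x')$. By the claim, $(g',Lg')$ and $\theta(x',Lx')-(g',Lg')$ lie in $C$. Adding~\eqref{eq:rest} to the second vector gives $x-(g',Lg')\in C$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:graverup}]
Pad $A$ with zero columns and $x$ with zeros, so that all leaves have depth $\tau$ and each node of depth $i$ has exactly $\sigma_i$ columns. A vector conformal to $x$ vanishes on the padding. For a node $v$, let $x_v$ be the restriction of $x$ to the columns of $v$. Let $x_{[v]}$ be its restriction to the columns on the path from the root to $v$. Define
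\[
\Lambda_j=\lcm(1,\dots,E_j),\qquad M_i=\prod_{j>i}\Lambda_j,\qquad \kappa_i=2\prod_{j>i}(\sigma_j+1),\qquad G=\kappa_1M_1\prod_{i=1}^\tau(dE_i).
\]

Apply Lemma~\ref{lem:extend}\,i) at every node $v$. If $v$ has depth $i$, we use $x=x_{[v]}$, $x''=x_v$, $s=\sigma_i$, $D=D_i$ and $Z=\kappa_iM_i$. Suppose that the norm bound holds at every node. Let $X_i$ be the maximum of $\kappa_1M_1$ and all $\|x_v\|_\infty$ with $v$ of depth at most $i$, where $X_0=\kappa_1M_1$. Since $q+s\le d$, we get $X_i\le dE_iX_{i-1}$. Thus $\|x\|_\infty\le G$, a contradiction.

So there are a node $v$, of depth $i$ say, and an integral $r\ne0$ with $(0,\kappa_iM_ir)\preceq_{D_i}x_{[v]}$. Set $g_v=M_ir$, and let $g$ vanish outside the subtree of $v$. We define $g$ on this subtree from the top down. For each of its nodes $w$, of depth $j$, we maintain that
\begin{equation}\label{eq:inv}
g_{[w]}/M_j\text{ is integral}\qquad\text{and}\qquad\kappa_j\,g_{[w]}\preceq_{D_j}x_{[w]} .
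\end{equation}
This holds for $w=v$. Assume it for $w$, and let $w'$ be a child of $w$. Apply Lemma~\ref{lem:extend}\,ii) to $x_{[w']}=(x_{[w]},x_{w'})$ with $s=\sigma_{j+1}$ and $D=D_{j+1}$, so that $D'=D_j$. Set $g_{w'}=Lg_{[w]}$. Since $M_j=\Lambda_{j+1}M_{j+1}$, the vector $g_{[w']}/M_{j+1}$ is integral. Since $\kappa_j=(s+1)\kappa_{j+1}$, the lemma with $g'=\kappa_{j+1}g_{[w]}$ gives the second half of~\eqref{eq:inv} for $w'$.

The vector $g$ is integral and non-zero. For each leaf $w$ in the subtree of $v$, we have $2g_{[w]}\preceq_\Delta x_{[w]}$. For every other leaf, $g_{[w]}=0$. Hence $2g\sqsubseteq x$. Each row of $A$ is supported on a root-leaf path, has entries bounded by $\Delta$, and vanishes on $x$. It therefore vanishes on $g$. If $x$ is integral, then $g\ne x$ shows that $x$ is not in the Graver basis.

It remains to estimate $G$. We have $E_j\ge D_j\ge2E_{j+1}$ for $j<\tau$. This implies $\sum_{j\ge2}E_j\le2E_2$ and $\tau\le2+\log E_2$. As $\sigma_j\le E_j$, it also implies $d\le\sigma_1+2E_2$. By Hanson~\cite{Hanson}, $\Lambda_j\le3^{E_j}$. So $\kappa_1$, $M_1$ and $\prod_{i\ge2}E_i$ are all $2^{O(E_2)}$. Finally, $\tau\log d=O(E_2+\sigma_1)$ and $\log E_1=\sigma_1\log Q$.\qed
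\end{proof}

For fixed $\sigma$, Theorem~\ref{thm:graverup} gives $g_\infty(A)\le2^{O(\Delta^K)}$. The exponent $K$ is exact.

\begin{theorem}[A lower bound on the Graver basis]\label{thm:graverlow}
For all $\sigma$ and all $\Delta\ge2$, there is a multi-stage matrix $A$ with parameters $(\sigma,\Delta)$ and $g_\infty(A)\ge\lcm(1,\dots,\Delta^K)\ge2^{\Delta^K-1}$.
\end{theorem}

\begin{proof}
Take one first-stage variable $x$. For each $m\le\Delta^K$, attach the block of Lemma~\ref{lem:chain}\,i). A kernel vector is determined by $x$, and it is integral if and only if every $m$ divides $x$. So the integer kernel has a single generator, which has $x=\lcm(1,\dots,\Delta^K)$ and belongs to the Graver basis. The last inequality holds because $\lcm(1,\dots,n)\ge2^{n-1}$, by~\cite{Nair} for $n\ge7$ and by inspection for smaller $n$.\qed
\end{proof}

\section{A Matching Algorithm}\label{sec:algo}

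The known augmentation framework converts a bound on the Graver basis into an algorithm.

\begin{lemma}[\cite{EHKKLO,KLO}]\label{lem:augment}
Given a multi-stage IP and an integer $G\ge g_\infty(A)$, the IP can be solved in time $(2G+1)^{O(d)}|I|^{O(1)}$.
\end{lemma}

We recall why this holds. The bounds $l,u$ may be assumed finite. Let $\varphi$ be an integer-valued separable convex objective and let $x$ be feasible. For each power of two $\lambda\le\|u-l\|_\infty$, dynamic programming over the tree finds the best feasible point $x+\lambda g$ with $g$ integral and $\|g\|_\infty\le G$. It uses at most $(2G+1)^d$ states per node. The difference between an optimum and $x$ is a conformal non-negative integer combination of at most $2n$ Graver elements. So the best such step closes at least a $1/(4n)$ fraction of the optimality gap, and polynomially many steps suffice. A feasible starting point is found by the same method, by minimizing the total violation of the bounds from any integer solution of $Ax=b$.

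\begin{theorem}[An algorithm for multi-stage IPs]\label{thm:algo}
Every multi-stage IP can be solved in time
\[
2^{O(d\,(E_2+\sigma_1\log Q))}\,|I|^{O(1)}\ \le\ 2^{O(Q^3)}\,|I|^{O(1)} .
\]
For fixed $\sigma$, the running time is $2^{O(\Delta^K)}|I|^{O(1)}$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:graverup} with Lemma~\ref{lem:augment}. The inequality follows from $E_2\le Q$, $\sigma_1\le Q$ and $d\le\sigma_1+\log D_1\le2Q$. For fixed $\sigma$, we have $E_2=O(\Delta^K)$ and $\log Q=O(\log(2\Delta))$.\qed
\end{proof}

Under the ETH, Theorems~\ref{thm:main} and~\ref{thm:algo} determine the double logarithm of the optimal parameter dependence up to a constant factor. We do not determine that factor. For fixed $\sigma$, the gap between $(K-1)/2$ and $K$ remains open, and Theorem~\ref{thm:graverlow} shows that better bounds on $g_\infty(A)$ cannot close it.

\section{From Stages to Tree-Depth}\label{sec:td}

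The \emph{primal graph} of $A$ joins two columns if some row is non-zero in both. The \emph{primal tree-depth} $\td_P(A)$ is the tree-depth of this graph. It is at most $d$ if and only if each connected component is multi-stage with $d$ stages of size one. Suitable trees can be computed in time $2^{O(d^2)}|I|^{O(1)}$~\cite{RRSS}.

For this parameter, the algorithm of~\cite{KR} has dependence $2^{(d\Delta)^{d^{O(d)}}}$, while~\cite{HKKLL} excludes $2^{2^{2^{o(d)}}}$. Our results close this gap.

\begin{corollary}\label{cor:td}
Consider IPs with $\td_P(A)\le d$, where $d\ge2$, and with entries bounded by $\Delta$.
\begin{enumerate}
\item They can be solved in time $2^{O(d\,(4\Delta)^{2^{d-2}})}|I|^{O(1)}$.
\item Assuming the ETH, there is an absolute constant $\varepsilon>0$ such that for no fixed $\Delta\ge1$ can they be solved in time $2^{(2\Delta)^{\varepsilon2^d}}|I|^{O(1)}$.
\item For $\Delta\ge2$, the maximum of $\log g_\infty(A)$ lies between $\Delta^{2^{d-2}}-1$ and $O\bigl((4\Delta)^{2^{d-2}}\bigr)$.
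\end{enumerate}
\end{corollary}

\begin{proof}
Components can be treated separately, so let $\sigma=(1,\dots,1)\in\Z^d$. Then $K=2^{d-2}$ and
\[
E_2=D_2=\tfrac14(4\Delta)^{2^{d-2}},\qquad Q=4E_2^2\ge(2\Delta)^{2^{d-1}} .
\]
The first and third claims follow from Theorems~\ref{thm:graverup}, \ref{thm:graverlow} and~\ref{thm:algo}. Incrementing $d$ replaces $Q$ by $4Q^2\le Q^3$. So for each fixed $\Delta$, the pairs with $d\ge3$ form a $3$-dense class, and Theorem~\ref{thm:main} gives the second claim.\qed
\end{proof}

\end{document}
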